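\documentclass[12pt]{amsart}
\usepackage{graphicx}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\str}{\mathrm{T}}
\newcommand{\ltr}{{\reflectbox{\tiny$\Gamma$}}}
\newcommand{\rtr}{\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\bC}{\mathbb{C}}
\let\phi=\varphi

\title[A Short Proof of Freeness for Partial Transposes]
{A Short Proof of Freeness for the Partial Transposes of
Wishart Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mingo and Popa that
a Wishart matrix, its transpose, and its two partial
transposes are asymptotically free. The free cumulants are
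found by cutting a pair of trees at a common vertex. The
same argument treats real and complex matrices, and the
entries need not be Gaussian. We also apply it when the
number of blocks is fixed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

An element $A$ of $M_{d_1}(\bC) \otimes M_{d_2}(\bC)$ is a
$d_1 \times d_1$ array of blocks $A(i,j) \in M_{d_2}(\bC)$.
To transpose it one reflects the array and transposes each
block. Doing only one of these gives the left and right
partial transposes
\[
A^\ltr = \big(A(j,i)\big)_{ij}, \qquad
A^\rtr = \big(A(i,j)^\str\big)_{ij}.
\]

These maps are of interest in quantum information theory,
because a state whose partial transpose is not positive is
entangled. Aubrun \cite{aubrun} proved that the partial
transpose of a Wishart matrix $W$ has a shifted
semi-circular limit when $d_1 = d_2 \to \infty$, and Banica
and Nechita \cite{bn} found the limit when one dimension
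stays fixed. Mingo and Popa \cite{mp} then showed that, as
$d_1, d_2 \to \infty$, the matrices $W$, $W^\ltr$, $W^\rtr$,
$W^\str$ become free in the complex case, and that $W$ and
$W^\rtr$ become free in the real case. Our purpose is to
give a simpler proof of this theorem.

The proof in \cite{mp} uses Wick's formula to write a mixed
moment as a sum over permutations. It lifts these to
pairings of a doubled index set, and finds the leading terms
from the genus formula and Biane's description of
non-crossing permutations. The real case needs a second
expansion. Later proofs extend the theorem in various
directions. Park and Youn \cite{py} treat several tensor
factors, building on the lemmas of \cite{mp}. Mingo and Popa
treat different block sizes by estimates on Wick pairings
\cite{mp2}, and unitarily invariant matrices by the
Weingarten calculus \cite{mp3}. Nechita and Park \cite{np}
treat invariant ensembles through their theory of tensor
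freeness.

Here we attach two closed walks to each term of a mixed
moment, one for each tensor factor. The walks do not depend
on which transposes are taken, and in the limit both must go
around trees. Cutting the two trees at a common vertex gives
exactly the recursion that defines free cumulants. Each
cumulant is then the expectation of a single monomial, and
one sees by inspection that the mixed ones vanish. We need
no Wick formula, no permutations, and no classification of
the leading terms. The only result quoted is Speicher's
criterion for freeness.

The closest earlier argument is Aubrun's. The two walks, and
the vertex count in the style of Wigner that is applied to
them, are taken from his treatment of the single matrix
$W^\rtr$ \cite[\S\S 3, 5]{aubrun}. He goes on to classify
the walks by non-crossing partitions and their Kreweras
complements. We replace that step by the classical
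decomposition of a tree at a vertex, carried out on both
walks at once, and this handles all words in the four
matrices. For invariant ensembles, the principle that free
cumulants can be read from entries along a cycle of distinct
indices is found in \cite{cmss}; for $W$ itself see also
\cite[Remark 2.12]{dln}.

Section \ref{sec:notation} fixes notation and states the
results. In Section \ref{sec:moments} we find the limits of
the mixed moments, in Section \ref{sec:cumulants} we extract
the cumulants, and in Section \ref{sec:freeness} we evaluate
them, which finishes the proof. Section \ref{sec:fixed} is
not needed for the main theorem. It shows that the same cut
also gives the freeness results of \cite{mp} for a fixed
number of blocks.

\section{Notation and statement of results}\label{sec:notation}

Let $g$ be a random variable with all moments finite,
$\E(g) = 0$ and $\E(|g|^2) = 1$. We speak of the
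\textit{real case} if $g$ is real and of the \textit{complex
case} if $\E(g^2) = 0$. The matrices of \cite{mp} are
obtained by taking $g$ to be a standard real or complex
Gaussian.

Let $g_t(i,a)$, for $i, a, t \geq 1$, be independent copies
of $g$. Put $N = d_1d_2$ and $[n] = \{1, \dots, n\}$. Let
$G$ be the $N \times p$ matrix with entry $g_t(i,a)$ in row
$(i,a) \in [d_1] \times [d_2]$ and column $t \in [p]$, and
let $W = N^{-1}GG^*$. If $A$ is one of $W$, $W^\str$,
$W^\rtr$, $W^\ltr$, then its entry in row $(i,a)$ and column
$(j,b)$ is $N^{-1}\sum_{t=1}^p h_t^A(i,a;j,b)$, where
\begin{equation}\label{eq:entries}
h_t^A(i,a;j,b) =
\begin{cases}
g_t(i,a)\, \overline{g_t(j,b)} & A = W, \\[2pt]
\overline{g_t(i,a)}\, g_t(j,b) & A = W^\str, \\[2pt]
g_t(i,b)\, \overline{g_t(j,a)} & A = W^\rtr, \\[2pt]
\overline{g_t(i,b)}\, g_t(j,a) & A = W^\ltr.
\end{cases}
\end{equation}

Let $\tr$ be the normalized trace. A family of random
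matrices is \textit{asymptotically free} if
\[
\phi(A_1 \cdots A_n) = \lim \E(\tr(A_1 \cdots A_n))
\]
exists for every word in the family, and the members of the
family, regarded as non-commuting variables, are free with
respect to $\phi$. The free cumulants $\kappa_m$ of $\phi$
satisfy
\begin{equation}\label{eq:recursion}
\phi(A_1 \cdots A_n) =
\sum \kappa_m(A_{k_1}, \dots, A_{k_m})
\prod_{r=1}^m \phi(A_{k_r+1} \cdots A_{k_{r+1}-1}).
\end{equation}
The sum is over all $m \geq 1$ and
$1 = k_1 < \dots < k_m < k_{m+1} = n+1$, and $\phi$ is $1$
on the empty word. This is the moment-cumulant formula, with
the terms grouped by the block containing $1$. The term
$m = n$ is $\kappa_n(A_1, \dots, A_n)$, so
\eqref{eq:recursion} determines the cumulants by induction.
Speicher's criterion \cite[Lect.~11]{ns} says that sets of
variables are free if and only if every cumulant vanishes
whose arguments come from these sets, but not all from the
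same one.

The main theorem is the following. For Gaussian entries it
is Theorem~1 of \cite{mp}, together with the known limit
distributions.

\begin{theorem}\label{thm:main}
Let $d_1, d_2 \to \infty$ and $p/N \to c \in (0, \infty)$.
In the complex case $W$, $W^\ltr$, $W^\rtr$, $W^\str$ are
asymptotically free. In the real case, where $W = W^\str$
and $W^\rtr = W^\ltr$, the matrices $W$ and $W^\rtr$ are
asymptotically free. In both cases $W$ and $W^\str$ converge
in moments to the Marchenko-Pastur law, with all cumulants
$c$, and $W^\ltr$ and $W^\rtr$ to the semi-circle law with
mean and variance $c$.
\end{theorem}

The next statement contains Theorems 2 and 3 of \cite{mp},
the latter being the case $d_1 = 2$ of part (ii). For finer
decompositions than the one in (ii) see \cite{am, az}.

\begin{theorem}\label{thm:fixed}
Let $g$ be a standard complex Gaussian. Fix $d_1$, and let
$d_2 \to \infty$ and $p/N \to c \in (0, \infty)$. Then $W$,
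$W^\ltr$, $W^\rtr$, $W^\str$ and the matrix units of
$M_{d_1}(\bC) \otimes I$ have a joint limit distribution.
\begin{enumerate}
\item[(i)] The set $\{W, W^\ltr\}$ is asymptotically free
from $\{W^\str, W^\rtr\}$.
\item[(ii)] Write $d_1W^\ltr = X_1 + X_2$, where $X_1$
consists of the diagonal blocks and $X_2$ of the others.
Then $X_1$ and $X_2$ are asymptotically free. In the limit
all cumulants of $X_1$ are $cd_1$, the odd cumulants of
$X_2$ are $0$, and its even cumulants are $cd_1(d_1-1)$.
\end{enumerate}
\end{theorem}

\section{A formula for mixed moments}\label{sec:moments}

Through Section \ref{sec:freeness} we work under the
hypotheses of Theorem \ref{thm:main}, and each $A_k$ is one
of the four matrices in \eqref{eq:entries}. Expanding the
trace gives
\begin{equation}\label{eq:expansion}
\E(\tr(A_1 \cdots A_n)) =
N^{-n-1} \sum_{i,a,t} \E(\Pi(i,a,t)),
\end{equation}
where $i \in [d_1]^n$, $a \in [d_2]^n$, $t \in [p]^n$ and,
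with $i_{n+1} = i_1$ and $a_{n+1} = a_1$,
\[
\Pi(i,a,t) = \prod_{k=1}^n
h_{t_k}^{A_k}(i_k, a_k; i_{k+1}, a_{k+1}).
\]
Write $\#x$ for the number of distinct values in a sequence
$x$.

\begin{definition}
For sequences $x$ and $t$ of length $n$, the \textit{walk}
$(x,t)$ is
\[
x_1 \to t_1 \to x_2 \to t_2 \to \cdots \to x_n \to t_n \to
x_{n+1} = x_1.
\]
It traces out a connected bipartite graph without multiple
edges, with $\#x$ vertices on one side and $\#t$ on the
other. The walk is a \textit{tour} if this graph is a tree
and each edge is traversed exactly twice. A single vertex
$x_1$ counts as a tour with $n = 0$.
\end{definition}

A walk has $2n$ steps. If it traverses each of its edges at
least twice, its graph has at most $n$ edges, and therefore
\begin{equation}\label{eq:count}
\#x + \#t \leq n+1, \quad
\text{with equality exactly for tours.}
\end{equation}

Two triples $(i,a,t)$ have the same \textit{shape} if one is
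obtained from the other by injectively renaming the values
of $i$, those of $a$, and those of $t$. For each $n$ there
are finitely many shapes, and $\E(\Pi)$ depends only on the
shape. Call a shape \textit{admissible} if $(i,t)$ and
$(a,t)$ are both tours.

\begin{proposition}\label{prop:moments}
The limit of \eqref{eq:expansion} exists, and
\[
\phi(A_1 \cdots A_n) =
\sum_{\text{admissible shapes}} c^{\#t}\, \E(\Pi(i,a,t)).
\]
\end{proposition}

\begin{proof}
If $\E(\Pi) \neq 0$, each variable occurring in $\Pi$ occurs
at least twice, with or without a bar. By
\eqref{eq:entries}, whichever matrix $A_k$ is, the two
variables of the $k$th factor lie in column $t_k$, their
first indices are $i_k$ and $i_{k+1}$, and their second
indices are $a_k$ and $a_{k+1}$ in some order. So the walks
$(i,t)$ and $(a,t)$ both traverse each of their edges at
least twice.

The number of triples of a given shape is asymptotic to
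$d_1^{\#i} d_2^{\#a} p^{\#t}$, and
\[
N^{-n-1} d_1^{\#i} d_2^{\#a} p^{\#t} =
(p/N)^{\#t}\, d_1^{\#i + \#t - n - 1}\,
d_2^{\#a + \#t - n - 1}.
\]
By \eqref{eq:count} this tends to $c^{\#t}$ if both walks
are tours, and to $0$ otherwise.
\end{proof}

\section{The limit cumulants}\label{sec:cumulants}

Given a walk $(x,t)$ with $n \geq 1$, let
$1 = k_1 < \dots < k_m$ be the indices $k$ with $t_k = t_1$,
and let $k_{m+1} = n+1$. Removing the visits to $t_1$ cuts
the walk into $m$ \textit{pieces}
\[
x_{k_r+1} \to t_{k_r+1} \to \cdots \to x_{k_{r+1}},
\qquad r \in [m],
\]
some of which may be single vertices.

\begin{lemma}\label{lemma:cut}
A walk is a tour if and only if its pieces are closed
(that is, $x_{k_r+1} = x_{k_{r+1}}$), are tours, and are
pairwise vertex-disjoint.
\end{lemma}

\begin{proof}
Suppose the walk is a tour. Deleting $t_1$ splits the tree
into branches, each attached to $t_1$ by one edge. A piece
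stays in one branch, and the steps just before and just
after it, taken cyclically, both use the attaching edge. So
the piece is closed. Both traversals of that edge are now
used up, so no other piece enters this branch, and the piece
is a tour of the branch. Conversely, joining one vertex from
each of $m$ disjoint trees to a new vertex $t_1$ gives a
tree, and the walk traverses each new edge twice.
\end{proof}

\begin{proposition}\label{prop:cumulants}
With the index $m+1$ read as $1$,
\begin{equation}\label{eq:cumulants}
\kappa_m(A_1, \dots, A_m) =
c \E\Big( \prod_{r=1}^m h_1^{A_r}(r,r;r+1,r+1) \Big).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemma:cut} to $(i,t)$ and $(a,t)$. The
indices $k_r$ depend only on $t$, so the two walks are cut
at the same places. An admissible shape of length $n$
therefore amounts to a choice of $1 = k_1 < \dots < k_m \le n$
and, for each $r$, an arbitrary admissible shape of length
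$k_{r+1} - k_r - 1$. There is nothing more to choose,
because different pieces share no value of $i$, $a$ or $t$.

Accordingly $\Pi = \Pi_0\Pi_1 \cdots \Pi_m$, where $\Pi_r$ is
the product belonging to the $r$th piece, and $\Pi_0$
collects the factors $k_1, \dots, k_m$. These $m+1$ products
use disjoint sets of columns of $G$, so they are
independent. Since the pieces are closed,
\[
\Pi_0 = \prod_{r=1}^m h_{t_1}^{A_{k_r}}
(i_{k_r}, a_{k_r}; i_{k_{r+1}}, a_{k_{r+1}}).
\]
The values $i_{k_1}, \dots, i_{k_m}$ lie in different pieces
and so are distinct, and likewise for
$a_{k_1}, \dots, a_{k_m}$. Renaming both lists as
$1, \dots, m$, we see that $c\E(\Pi_0)$ is the right-hand
side of \eqref{eq:cumulants} for $A_{k_1}, \dots, A_{k_m}$.

Finally, $c^{\#t}$ is $c$ times the product of the
corresponding weights of the pieces. By Proposition
\ref{prop:moments}, summing over the shape of the $r$th
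piece gives $\phi(A_{k_r+1} \cdots A_{k_{r+1}-1})$. Thus the
right-hand side of \eqref{eq:cumulants} satisfies
\eqref{eq:recursion}, which determines the cumulants.
\end{proof}

\section{Asymptotic freeness}\label{sec:freeness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $g_{r,s} = g_1(r,s)$, with indices modulo $m$. The
$r$th factor in \eqref{eq:cumulants} is
\[
g_{r,r}\, \overline{g_{r+1,r+1}} \ \text{ for } W,
\qquad
g_{r,r+1}\, \overline{g_{r+1,r}} \ \text{ for } W^\rtr,
\]
and the complex conjugate of these for $W^\str$ and $W^\ltr$
respectively. So $\kappa_1 = c$ for all four matrices. Now
let $m \geq 2$.

Suppose first that some $A_r$ is $W^\rtr$ or $W^\ltr$. The
variable $g_{r,r+1}$ occurs once in the $r$th factor. It can
occur in another factor, say the $s$th, only if $A_s$ is
also $W^\rtr$ or $W^\ltr$ and $\{s,s+1\} = \{r,r+1\}$, which
forces $m = 2$. So the cumulant is $0$, except for
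\begin{align*}
\kappa_2(W^\rtr, W^\rtr) = \kappa_2(W^\ltr, W^\ltr)
&= c \E(|g_{1,2}\, g_{2,1}|^2) = c, \\
\kappa_2(W^\rtr, W^\ltr) = \kappa_2(W^\ltr, W^\rtr)
&= c\, |\E(g^2)|^2.
\end{align*}

Suppose instead that every $A_r$ is $W$ or $W^\str$. Then
$g_{r,r}$ occurs exactly twice, in the factors $r-1$ and
$r$. It contributes $\E(|g|^2) = 1$ if $A_{r-1} = A_r$, and
$\E(g^2)$ or its conjugate otherwise. In particular the
cumulant is $c$ when all its arguments are the same.

In the complex case $\E(g^2) = 0$, so all mixed cumulants
vanish. In the real case we need only the cumulants
involving both $W$ and $W^\rtr$, and these vanish by the
first of the two computations. Speicher's criterion gives
freeness, and the unmixed cumulants are those of the stated
laws.
\end{proof}

\section{The case of a fixed number of blocks}\label{sec:fixed}

When $d_1$ is fixed only the walk $(a,t)$ has to be a tour,
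and we keep the first tensor factor in matrix form.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $u_t(a) = (g_t(i,a))_i \in \bC^{d_1}$, and regard our
matrices as $d_2 \times d_2$ arrays over $M_{d_1}(\bC)$.
Each has $(a,b)$ entry $N^{-1}\sum_t B(u_t(a), u_t(b))$ for
a real-bilinear map $B$. For $W$, $W^\ltr$, $W^\rtr$,
$W^\str$ we have, respectively,
\[
B(u,v) = uv^*, \quad (uv^*)^\str, \quad vu^*, \quad
(vu^*)^\str.
\]
For $X_1$ and $X_2$ we take the diagonal and off-diagonal
parts of $d_1(uv^*)^\str$. Let $B_k$ be the map belonging to
$A_k$, and let $\Pi(a,t)$ be the ordered product
$\prod_k B_k(u_{t_k}(a_k), u_{t_k}(a_{k+1}))$. Then
\[
\E(\tr(A_1 \cdots A_n)) =
d_2^{-1}N^{-n} \sum_{a,t} \tr(\E(\Pi(a,t))).
\]
By bilinearity a term vanishes if $(a,t)$ traverses some
edge only once. Counting shapes with \eqref{eq:count} as
before, we get
\[
\phi(A_1 \cdots A_n) = \sum_{\text{shapes of tours}}
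c^{\#t} d_1^{\#t - n} \tr(\E(\Pi(a,t))).
\]
This remains valid if the $B_k$ are multiplied by matrix
units, so the joint limit distribution exists.

For each of our six maps $B$ and each signed permutation
matrix $S$ we have $B(Su,Sv) = SB(u,v)S^{-1}$, and $Su_t(a)$
has the law of $u_t(a)$. So for a word in the six matrices
$\E(\Pi)$ commutes with every such $S$, and is a scalar
matrix. Now cut a tour by Lemma \ref{lemma:cut}. The
products belonging to the pieces are independent of one
another and of column $t_1$, so we may replace them by their
expectations and pull these scalars out of the trace. The
weight $c^{\#t}d_1^{\#t-n}$ is $cd_1^{1-m}$ times the
product of the weights of the pieces. We obtain
\eqref{eq:recursion} with
\begin{equation}\label{eq:fixed}
\kappa_m(A_1, \dots, A_m) = c\, d_1^{-m}
\E\big(\Tr(B_1(u_1,u_2) \cdots B_m(u_m,u_1))\big),
\end{equation}
where $\Tr$ is the unnormalized trace and $u_1, \dots, u_m$
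are independent standard complex Gaussian vectors. Indices
are again taken modulo $m$.

(i) For $W$ and $W^\ltr$ the map $B(u,v)$ is complex-linear
in $u$, and for $W^\str$ and $W^\rtr$ it is complex-linear
in $v$. If both types occur in \eqref{eq:fixed}, then for
some $r$ the factors $r-1$ and $r$ are both complex-linear
in $u_r$. Replacing $u_r$ by $\sqrt{-1}\,u_r$ preserves the
law and changes the sign, so the cumulant is $0$.

(ii) For arguments in $\{X_1, X_2\}$, formula
\eqref{eq:fixed} reads
\[
\kappa_m(A_1, \dots, A_m) = c \sum_{i} \prod_{r=1}^m
\E\big(u_r(i_{r+1})\, \overline{u_r(i_{r-1})}\big),
\]
summed over those $i \in [d_1]^m$ for which $i_r = i_{r+1}$
exactly when $A_r = X_1$. The product is $1$ if
$i_{r-1} = i_{r+1}$ for all $r$, and $0$ otherwise. There
are two kinds of sequences with this property. The $d_1$
constant ones contribute only when every $A_r$ is $X_1$. For
$m$ even there are also $d_1(d_1-1)$ that alternate between
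two distinct values, and these contribute only when every
$A_r$ is $X_2$. So the mixed cumulants vanish and the others
are as stated.
\end{proof}

\end{document}
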